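# The top Betti number of the Milnor fiber and Thom's condition $A_F$

Claude

*Autonomous unpublished manuscript*

## Introduction

In [G] Gaffney gave a necessary and sufficient numerical condition for Thom's condition $A_F$ in a family $F(y,z)=f_y(z)$ of functions on $\mathbf C^{n+1}$ with non-isolated singularities. He assumed that the singular set $S(F)$ is a family $V(I)$ of complete intersections with isolated singularities, that each of its components contains the parameter space $Y$, and that the Jacobian ideal $J(F)$ equals $I$ off $Y$. His Theorem 4.5 says that $A_F$ then holds along $Y$ exactly when the multiplicity $e(J(f_y),I_y)$ is constant. He also asked whether $A_F$ forces the Milnor fibrations to be constant, and proved this for curves $V(I_y)$ under a stronger condition.

In this paper we remove the complete intersection hypothesis. We assume only that, away from the origin, $f_0$ has transversal type $A_1$ and is deformed trivially. The singular locus may have any singularity at the origin and components of different dimensions, and nothing is assumed about the singular points of the nearby members.

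Gaffney's criterion is false in this generality (Example 4.4). We use instead the $n$-th Betti number $b(f_y)$ of the Milnor fiber and the rank $r(f_y)$ of the Hessian at the origin. Our main result (Theorem 4.1) is that

$$\{X-S(F),\ S(F)-Y,\ Y\}\ \text{is an } A_F \text{ stratification}\iff b(f_y)\text{ and } r(f_y) \text{ are constant},$$

where $X$ is the total space. If $J(F)$ defines a smooth space off $Y$, as it does in [G], then $b(f_y)$ alone decides. It follows that $A_F$ implies the constancy of the integral homology of the Milnor fiber. When the singular locus has codimension at least three, it also implies the constancy of the fiber homotopy type (Corollary 4.2). This answers the homology and homotopy parts of Gaffney's question in his setting.

For isolated singularities $b$ is the Milnor number, and the criterion is that of Lê–Saito and Teissier ([LS], [T]). The later numerical criteria in [G2], [GR] and [R] concern isolated singularities on singular spaces. Massey [M1] characterizes $A_F$ in general, but through the vanishing cycles of the total space rather than invariants of the members. Fernández de Bobadilla [Bo] deduces topological equisingularity from a topological condition on one-dimensional critical sets.

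In section 1 we show that the constancy of $b$ makes $J_z(F)$ a reduction of $J(F)$. This uses the method of admissible deformations; compare [ST], [M2], [Ho] and [JST].

In section 2 we go in the other direction. Integral dependence makes the nearby critical loci acyclic, and in our setting it keeps the special point from splitting. For isolated singularities this is the non-splitting theorem of Gabrielov, Lazzeri and Lê (see [Le]), together with the constancy of the corank, which Sampaio [Sa] deduced from the work of Fernández de Bobadilla and Pełka [BP]. Our argument is elementary. It was suggested by the Floer theory of [BP], the contact loci of [BFLN], and the finite-dimensional reduction of [CZ].

In section 3 we pass from integral dependence to $A_F$. Here [G] uses complete intersections in an essential way; we use a Łojasiewicz inequality instead. This also gives a sufficient condition for $A_F$ with no assumption on the transversal type other than a sharp bound on the exponent (Corollary 3.2).

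In section 4 we prove the main theorem. We also prove the criterion for every transversal type when the singular loci are curves (Theorem 4.3). For arbitrary transversal type in higher dimension we obtain only the sufficient condition of section 3.

## 1. The top Betti number and integral dependence

Let $X=\mathbf C^k\times\mathbf C^{n+1}$, $n\ge1$, with coordinates $(y,z)$. Let $Y=\mathbf C^k\times0$, with ideal $\mathbf m_Y$. Throughout, $F\in\mathbf m_Y^2$ is a holomorphic germ at $0$, $f_y=F(y,\cdot)$, and $f_0\not\equiv0$. We write $J_z(F)$ for the ideal of partials with respect to $z$, and $S(F)=V(J(F))\subset V(F)$.

Condition $A_F$ holds for $(X-S(F),Y)$ at a point of $Y$ if every limit there of tangent hyperplanes to the fibers of $F$ contains $Y$. We say that **(ID)** holds at a point if all $\partial F/\partial y_i$ are integrally dependent on $J_z(F)$ there. Equivalently,
$$|d_yF|\le C\,|d_zF|$$
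nearby. Condition $A_F$ at $0$ implies (ID) at $0$. Call $F$ **admissible** if (ID) holds at $(0,x)$ for all small $x\neq0$.

Let $W\subset T^*X$ be the closure of $\{(p,\lambda\,dF(p))\}$. It has dimension $k+n+2$. Its projectivization is the blowup of $J(F)$, whose exceptional divisor we call $E$. Since $V(F)$ has an $A_F$ stratification [HL], a dimension count shows that each component of the part of $W$ over $V(F)$ is a conormal space. In particular, each component of $E$ is the projectivized conormal space $C(Z)$ of its image $Z$. Condition (ID) holds at $p$ if and only if $W_p$ contains no nonzero covector $\sum a_i\,dy_i$.

Let $B_\rho\subset\mathbf C^{n+1}$ be the closed ball of radius $\rho$. We always choose first a small $R$, and put $B=B_R$. We then choose a small closed disc $\Delta\subset\mathbf C$, and finally a small closed ball $D\subset\mathbf C^k$. For $y\in D$, let $\Sigma_y$ be the critical set of $f_y$ in $B$. Let $\phi_y$ be the complex of vanishing cycles on $V(f_y)$, indexed so that its stalks give the reduced cohomology of the Milnor fibers. Let $M_y$ be the Milnor fiber of $f_y$ at $0$.

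**Lemma (1.1)** *Suppose $F$ is admissible and $y\in D$. Then $\Sigma_y-V(f_y)$ is finite. Let $\sigma(y)$ be the sum of the Milnor numbers at its points.*

*1) We have $b(f_0)\ge b(f_y)+\sigma(y)$.*

*2) If $\sigma(y)=0$ and $\mathbf H_c^*(\Sigma_y-0,\phi_y)=0$ with integer coefficients, then there is a map of Milnor fibrations inducing an isomorphism $H_*(M_y;\mathbf Z)\to H_*(M_0;\mathbf Z)$.*

**Proof.** Take an $A_F$ stratification of $V(F)$ in which $0\times V(f_0)$ is a union of strata. We may assume that the spheres of radius at most $2R$ are transverse to those strata.

Consider the points with $R\le|x|\le2R$ and $f_y(x)\in\Delta$. There (ID) holds, so the critical points of $f_y$ lie in $S(F)\subset V(F)$. We claim that at the other points the fibers of $f_y$ are transverse to the spheres, once $\Delta$ and $D$ are small. If not, $d_zF$ is a nonzero multiple of $\bar x$ along a sequence tending to some $(0,x_0)\in V(F)$. By (ID), a limit of $[dF]$ restricts to $[\bar x_0]$ on $\mathbf C^{n+1}$. This limit annihilates the tangent space of the stratum through $x_0$, contrary to the choice of $R$.

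Thus $\Sigma_y-V(f_y)$ is a compact analytic subset of the open ball, hence finite. Moreover $\mathcal T_y=B\cap f_y^{-1}(\Delta)$ fibers over $\Delta$ away from the critical values. The pair formed by $\mathcal T_y$ and a fiber over $\partial\Delta$ is homeomorphic to $(\mathcal T_0,M_0)$, and $\mathcal T_0$ is contractible. The cohomology of this pair is the sum of the contributions of the critical values, as in [ST]. Hence
$$\tilde H^j(M_0)=\mathbf H^j(B,\phi_y)\quad(j\ne n),\qquad \tilde H^n(M_0)=\mathbf H^n(B,\phi_y)\oplus\mathbf Z^{\sigma(y)}.$$

For 1), use rational coefficients. Let $\phi'$ be the extension by zero of the restriction of $\phi_y$ to the complement of $0$. Since $\phi_y[n]$ is perverse, $\dim\operatorname{supp}\mathcal H^j(\phi')\le n-j$. A constructible complex with this property has no cohomology in degree greater than $n$ on a Stein manifold [KS, 10.3.8]. Passing to the limit over open balls containing $B$ gives $\mathbf H^{n+1}(B,\phi')=0$. So $\mathbf H^n(B,\phi_y)\to\tilde H^n(M_y)$ is onto.

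For 2), include a Milnor tube of $f_y$ at $0$ in $\mathcal T_y$. This gives the map of fibrations. On reduced cohomology it is the restriction from $\mathbf H^*(B,\phi_y)$ to the stalk at $0$, which is an isomorphism by hypothesis. ∎

**Proposition (1.2)** *If $F$ is admissible and $b(f_y)$ is constant, then (ID) holds at $0$.*

**Proof.** Let $\Gamma$ be the set of points $(y,x;a,0)\in W$ with $a\neq0$ and $(y,x)$ interior to $D\times B$. It is cut out locally by $n+1$ equations, so each component has dimension at least $k+1$.

At a point of $\Gamma$, $x$ is critical for $f_y$. By Lemma 1.1, $\sigma(y)=0$, so $\Gamma$ lies over $V(F)$. Therefore $\Gamma$ lies in a union of conormal spaces, and is isotropic.

Since (ID) holds near $D\times\partial B$, the fibers of the map $\Gamma\to T^*Y$, $(y,x;a,0)\mapsto(y,a)$, are compact analytic subsets of the open ball. They are thus finite, and the map is generically an immersion. It pulls $\sum da_i\wedge dy_i$ back to zero, so $\dim\Gamma\le k$. Hence $\Gamma$ is empty. ∎

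## 2. The critical loci of the nearby members

For $m=1,2$ and $v=(v_1,\dots,v_m)\in\mathbf C^{m(n+1)}$, let $G_m(y,x,v)$ be the coefficient of $\zeta^m$ in $f_y(x+\sum v_j\zeta^j)$. Thus
$$G_1=df_y(x)v_1,\qquad G_2=df_y(x)v_2+\tfrac12d^2f_y(x)(v_1,v_1).$$
Let $N=\{\operatorname{Re}G_m\ge0\}$, and let $\pi:N\to X$ be the projection. With coefficients $\Lambda=\mathbf Z$ or $\mathbf F_2$, put $\mathcal K_m=R\pi_!\Lambda$. For compact $A\subset X$ put
$$h_m(A)=\mathbf H^*(A,\mathcal K_m)=H_c^*(\pi^{-1}A).$$

The set $N$ is invariant under $v_j\mapsto\lambda^jv_j$, $\lambda>0$. So these groups do not change if $v$ is restricted to $P=\{\sum|v_j|<R\}$. In particular $\mathcal K_m$ is $\mathbf R$-constructible. The cohomology of such a complex on a small closed ball is its stalk [KS, 8.4.7]. Applying this first on $0\times\mathbf C^{n+1}$, and then to the direct image on $Y$, gives
$$h_m(D\times B)\ \xrightarrow{\ \sim\ }\ h_m(0).\tag{$*$}$$

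We compute the stalks. If $df_y(x)\neq0$, the fiber of $\pi$ is homeomorphic to a closed half-space, and the stalk is zero. Hence $\mathcal K_1$ is a shift of the constant sheaf on $V(J_z(F))$.

Now let $x$ be a critical point at which the Hessian of $f_y$ has rank $r$. For $m=2$ the fiber is the product of $\{(a,a')\in\mathbf R^r\times\mathbf R^r:|a'|\le|a|\}$ with $\mathbf R^{4(n+1)-2r}$. Forgetting $a'$ is a proper map with contractible fibers. So the stalk of $\mathcal K_2$ is $\Lambda$, placed in degree $4(n+1)-r$. On a set of critical points where $r$ is constant, $\mathcal K_2$ is a shift of the orientation sheaf $L$ of the positive eigenbundle of $\operatorname{Re}d^2f_y$.

Condition (ID) provides a bounded vector field that preserves $F$, but this field may be discontinuous along $S(F)$. The next proof applies a smoothing of it to loops instead of points.

**Proposition (2.1)** *Suppose (ID) holds at $0$. For $y\in D$ and $\alpha\in h_m(y\times B_{2R})$, there is a class $\beta\in h_m(D\times B)$ with the same restriction to $y\times B$ as $\alpha$.*

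**Proof.** Choose $C$ so that on $D\times B_{6R}$ we have $|d_yF|\le C|d_zF|$, and the first two $z$-derivatives of $F$ have norm at most $C$. Take the radius of $D$ to be at most $R/(2C)$. Put
$$N^\epsilon=\{(x,v)\in B_{2R}\times P:\ \operatorname{Re}G_m(y,x,v)\ge-\epsilon\}.$$
Since $h_m(y\times B_{2R})=H_c^*(N^0)=\varinjlim H_c^*(N^\epsilon)$, the class $\alpha$ extends to a class $\alpha'\in H^*_c(N^\epsilon)$ for some $\epsilon>0$. We use parameters $T\ge4$, $\eta>0$ and $K\ge3$, to be chosen later.

*The flow.* Given $(y',x)\in D\times B$, let $y(s)=y'+s(y-y')/T$ for $0\le s\le T$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $B_{5R}$ and supported in $B_{6R}$. Put
$$a(s,z)=-\chi(z)\,\frac{d_yF\cdot\dot y}{|d_zF|^2+\eta^2}\ \overline{d_zF},$$
with the derivatives evaluated at $(y(s),z)$. With $\omega=R/T$ we have
$$|a|\le\omega,\qquad |d_yF\cdot\dot y+d_zF\cdot a|\le\omega\eta\ \text{ on }B_{5R}.\tag{1}$$

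For a loop $z(s,\theta)=\sum_{|j|\le K}z_j(s)e^{ij\theta}$, let $a_j(s)$ be the Fourier coefficients of $a(s,z(s,\theta))$. By Bessel's inequality, $\sum|a_j|^2\le\omega^2$. Solve
$$\dot z_j=jz_j+a_j\qquad(|j|\le K)$$
with the initial values
$$z_j(0)=0\ \ (j<0),\quad z_0(0)=x,\quad (z_1,\dots,z_m)(0)=v,\quad (z_{m+1},\dots,z_K)(0)=u.$$
Here $u$ ranges over $U=\mathbf C^{(K-m)(n+1)}$. The right side is smooth and is a bounded perturbation of a linear map, so the solution exists on $[0,T]$. Also $|z_0(s)|\le R+\omega T=2R$.

We obtain a continuous map
$$\Psi:\pi^{-1}(D\times B)\times U\to B_{2R}\times\mathbf C^{K(n+1)},\qquad \Psi=(z_0(T),\dots,z_K(T)).$$
It is proper, because $z_j(T)-e^{jT}z_j(0)$ is bounded. Let $Q=\{u\in U:\sum|u_j|<R\}$ and $O=\Psi^{-1}(B_{2R}\times P\times Q)$. We claim that, for suitable parameters,
$$\Psi(O)\subset N^\epsilon\times Q.\tag{2}$$

*Bounds on the loops.* Take a solution starting in $O$. For $j<0$ and for $j>0$ respectively,
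$$z_j(s)=\int_0^se^{j(s-s')}a_j(s')\,ds',\qquad z_j(s)=e^{-j(T-s)}z_j(T)-\int_s^Te^{-j(s'-s)}a_j(s')\,ds'.$$
By Cauchy–Schwarz, $\sum_{j\ge1}e^{-j\tau}|a_{\pm j}|\le\omega(e^{2\tau}-1)^{-1/2}$. Moreover $\int_0^\infty(e^{2\tau}-1)^{-1/2}d\tau=\pi/2$. Therefore
$$\sum_{j<0}|z_j(s)|\le2\omega,\qquad\sum_{j>0}|z_j(s)|\le2R+2\omega.\tag{3}$$
In particular $\sum_j|z_j(s)|\le5R$, so all the loops lie in $B_{5R}$.

Each integral in the formulas for $z_j$ is at most $\omega/|j|$ in norm. So, in the $L^2$ norm for $d\theta/2\pi$,
$$\|\partial_\theta z\|\le\omega\sqrt{2K}+\sum_{j>0}je^{-j(T-s)}|z_j(T)|,$$
and consequently
$$\int_0^T\|\partial_\theta z\|\,ds\le R(\sqrt{2K}+2).\tag{4}$$

*The values of $F$.* Let $g(s)$ be the $m$-th Fourier coefficient of $\Phi=F(y(s),z(s,\theta))$, and put $a^>=\sum_{|j|>K}a_je^{ij\theta}$. The differential equation reads $\partial_sz=-i\partial_\theta z+a-a^>$. Since $F$ is holomorphic,
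$$\partial_s\Phi=-i\partial_\theta\Phi+(d_yF\cdot\dot y+d_zF\cdot a)-d_zF\cdot a^>.$$
The $m$-th coefficient of the last term involves only the modes of $d_zF$ of order at least $K-1$ in absolute value. It is therefore at most $\omega C\|\partial_\theta z\|/(K-1)$. By (1) and (4),
$$\int_0^T|\dot g-mg|\,ds\le\delta:=R\eta+\frac{\omega CR(\sqrt{2K}+2)}{K-1}.$$
Hence $|g(T)-e^{mT}g(0)|\le e^{mT}\delta$.

The initial loop has no negative modes. Cauchy's formula gives $g(0)=G_m(y',x,v)$, so $\operatorname{Re}g(0)\ge0$. By (3), deleting the negative modes of the final loop changes $g(T)$ by at most $2C\omega$. Thus
$$\operatorname{Re}G_m\bigl(y,z_0(T),z_1(T),\dots,z_m(T)\bigr)\ge-2CR/T-e^{mT}\delta.$$
Choose $T$ with $2CR/T<\epsilon/2$. Then choose $\eta$ and $K$ with $e^{mT}\delta<\epsilon/2$. This proves (2).

*The class $\beta$.* Let $[Q]$ and $[U]$ be the orientation classes in compactly supported cohomology. Pull $\alpha'\times[Q]$ back by the proper map $\Psi:O\to N^\epsilon\times Q$, and extend by zero. The result is $\beta\times[U]$ for a unique $\beta\in h_m(D\times B)$.

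Over $y'=y$ we have $a=0$, so $\Psi$ is the scaling $z_j\mapsto e^{jT}z_j$. This is properly isotopic to the identity through scalings that preserve $N\times U$. Hence $\beta$ and $\alpha$ agree over $y\times B$. ∎

We say that $F$ has **type A** at $p$ if $F=w_1^2+\dots+w_c^2$ near $p$, where the $w_i$ vanish at $p$ and $(y,w)$ is part of a coordinate system. For a single function the definition is the same without $y$; these are the singularities $A(d)$ of [G]. Our standing hypothesis for the main theorem is the following.

**(H)** *$F$ has type A at $(0,x)$ for every small critical point $x\ne0$ of $f_0$.*

At a point of type A we have $J_z(F)=J(F)$. So (H) implies admissibility.

**Corollary (2.2)** *Suppose (ID) holds at $0$, and let $y\in D$.*

*1) If $S(F)$ is a manifold submersive over $Y$ near each point of $0\times(S(f_0)-0)$, then $\Sigma_y$ has the cohomology of a point.*

*2) If (H) holds, then $h_2(D\times B)\to h_2(y\times B)$ is onto.*

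**Proof.** In both cases the part of $S(f_y)$ in the shell $R\le|x|\le2R$ is a manifold transverse to the spheres, so it is a product with $[R,2R]$. The cohomology of $\mathcal K_1$ is locally constant on it, and under (H) so is that of $\mathcal K_2$. Hence $h_m(y\times B_{2R})\to h_m(y\times B)$ is an isomorphism. By Proposition 2.1, $h_m(D\times B)\to h_m(y\times B)$ is onto. This proves 2). For 1), use $(*)$ and the fact that $0\in\Sigma_y$. ∎

**Lemma (2.3)** *Suppose (ID) holds at $p=(y_0,x)\in S(F)$. The following are equivalent: 1) $F$ has type A at $p$; 2) the ideal $J(F)$ defines a smooth space at $p$; 3) $f_{y_0}$ has type A at $x$.*

**Proof.** Clearly 1) implies 2) and 3).

Assume 2). The splitting lemma gives $F=\sum w_i^2$. Every combination of the $dw_i(p)$ lies in $W_p$, so by (ID) the $dw_i$ and the $dy_j$ are independent. This is 1).

Assume 3). The splitting lemma with parameters gives $F=\sum w_i^2+F'(y,z')$ with $F'(y_0,\cdot)=0$. Setting $w=0$ shows that $F'$ satisfies (ID). Suppose $F'$ has finite order $l\ge1$ along $y=y_0$. Then $d_yF'$ has order $l-1$, while $d_{z'}F'$ has order at least $l$. This contradicts (ID), so $F'=0$. ∎

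Call a point of $\Sigma_y$ **special** if $f_y$ does not have type A there.

**Proposition (2.4)** *Suppose (H) holds, and (ID) holds at $0$.*

*1) Each $\Sigma_y$ has at most one special point.*

*2) The ideal $J(F)$ defines a smooth space off $Y$ if and only if $r(f_y)$ is constant.*

*3) In that case $\mathbf H^*_c(\Sigma_y-0,\phi_y)=0$ with integer coefficients.*

**Proof.** The set $\Pi$ of special points of $\Sigma_y$ is analytic and misses $\partial B$, so it is finite. Write $r(p)$ for the rank of the Hessian of $f_y$ at $p$. On each connected component $U_i$ of $\Sigma_y-\Pi$, this rank equals the codimension $c_i$.

If $p\in\Pi\cap\overline{U_i}$, then
$$r(p)<c_i.\tag{5}$$
Indeed, write $f_y=w_1^2+\dots+w_{r(p)}^2+f'(z')$ near $p$. Then $U_i\subset\{w=0\}$ near $p$. If the codimensions were equal, $f'$ would vanish identically, and $p$ would not be special.

Take $\Lambda=\mathbf F_2$. Since $\Sigma_y$ is acyclic,
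$$\bigoplus_iH_c^j(U_i)=H^j(\Sigma_y,\Pi)=0\qquad(j\ge2).$$
For $p\in\Pi$, consider the connecting map from the stalk $(\mathcal K_2)_p$ to $\mathbf H_c^*(U_i,\mathcal K_2)$. It is zero if $p\notin\overline{U_i}$. Otherwise its target is $H_c^{1+c_i-r(p)}(U_i)$, which vanishes by (5). So
$$h_2(y\times B)\to\bigoplus_{p\in\Pi}(\mathcal K_2)_p$$
is onto.

By Corollary 2.2 and $(*)$, the source is a quotient of a single $\mathbf F_2$ in degree $4(n+1)-r(f_0)$. This proves 1), and shows that $r(p)=r(f_0)$ at a special point. If $\Pi$ is empty, then $\Sigma_y$ is a connected manifold, and comparing degrees gives $r(f_y)=r(f_0)$.

We prove 2). If $J(F)$ defines a smooth space off $Y$, then $\Pi\subset\{0\}$ by Lemma 2.3, so $r(f_y)=r(f_0)$. Conversely, suppose $r(f_y)=r(f_0)$ and $p\ne0$ is special. Then $0$ lies in some $U_i$. Since $\Sigma_y$ is connected, $p\in\overline{U_i}$. But $c_i=r(f_0)=r(p)$, contrary to (5). Hence $\Pi\subset\{0\}$, and Lemma 2.3 applies.

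For 3), take $\Lambda=\mathbf Z$. Since $r(f_y)$ is constant, $\mathcal K_2$ is a shifted local system on $D\times0$. With $(*)$, this shows that the composite
$$h_2(D\times B)\to h_2(y\times B)\to h_2(\{(y,0)\})$$
is an isomorphism. The first map is onto, so the second is an isomorphism. Therefore $H_c^*(\Sigma_y-0,L)=0$.

At a point of type A, the Milnor fiber has the homotopy type of the sphere in the positive eigenspace of $\operatorname{Re}d^2f_y$, and this identification holds in families. So on each component of $\Sigma_y-0$ the complex $\phi_y$ is a shift of $L$. This proves 3). ∎

## 3. From integral dependence to condition $A_F$

The following proof is in the spirit of Teissier's computations on polar curves [T], and of Feehan's theorem that Łojasiewicz exponent $1/2$ characterizes Morse–Bott functions [Fe].

**Theorem (3.1)** *Suppose $F\in\mathbf m_Y^\nu$, and (ID) holds at $0$. Suppose there is a number $\kappa<\nu/(\nu+1)$ such that an inequality $|F|^\kappa\le C|dF|$ holds near each point of $S(F)-Y$, with $C$ depending on the point. Then $A_F$ holds for $(X-S(F),Y)$ at every point of $Y$ near $0$.*

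**Proof.** The hypotheses hold at nearby points of $Y$, so it suffices to work at $0$. We may assume that $\kappa=l/l'$ is rational.

Let $C(Z)$ be a component of $E$. If $Z$ were a proper subset of $Y$, its conormal space would contain a nonzero covector $\sum a_idy_i$, contrary to (ID). So either $Z=Y$ or $Z\not\subset Y$.

On the normalized blowup of $J(F)$, let $\varepsilon$ be a local generator of $J(F)$. By hypothesis, $F^l/\varepsilon^{l'}$ has no pole along the components of the exceptional divisor with $Z\not\subset Y$. By normality it is holomorphic off the preimage of $C(Y)$. Thus
$$|F|^\kappa\le C|dF|\quad\text{near every point of the blowup outside } C(Y).\tag{6}$$

Put $q=k+n+1$. Let $\tilde X$ be the normalization of the closure of the graph of
$$p\mapsto([p],[dF(p)])\in\mathbf P^{q-1}\times\check{\mathbf P}^{q-1}.$$
It maps onto the blowup of $J(F)$, and its fiber over $0$ is a divisor. If $A_F$ fails at $0$, some component $\mathcal D$ of this divisor does not map into $C(Y)$.

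At a general point of $\mathcal D$ choose coordinates $(u,s_1,\dots,s_{q-1})$ with $\mathcal D=\{u=0\}$. Write
$$p=u^\alpha a(u,s),\qquad dF(p)=u^\beta\xi(u,s),$$
where $\alpha\ge1$, and $a_0=a(0,s)$ and $\xi_0=\xi(0,s)$ are nonzero. Since normalization is finite, $s\mapsto([a_0],[\xi_0])$ is an immersion.

We claim that $\operatorname{ord}_uF\le\alpha+\beta$. On $\tilde X$,
$$d(F\circ p)=u^{\alpha+\beta-1}\bigl(\alpha\,(\xi\cdot a)\,du+u\,\xi\cdot da\bigr).$$
If $\operatorname{ord}_uF>\alpha+\beta$, then $\xi_0\cdot a_0=0$ and $\xi_0\cdot da_0=0$. The immersion is then an integral manifold of the contact structure on $\mathbf PT^*\mathbf P^{q-1}$. Such manifolds have dimension at most $q-2$, while ours has dimension $q-1$. This proves the claim.

Now (6) gives $\beta\le\kappa(\alpha+\beta)$, so $\beta<\nu\alpha$. But $\partial F/\partial y_i\in\mathbf m_Y^\nu$ has order at least $\nu\alpha$ along $\mathcal D$. So the $y$-components of $\xi_0$ vanish, and $\mathcal D$ maps into $C(Y)$. This is a contradiction. ∎

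**Corollary (3.2)** *Suppose $F\in\mathbf m_Y^\nu$ is admissible and satisfies the hypothesis on $\kappa$ in Theorem 3.1. If $b(f_y)$ is constant, then $A_F$ holds for $(X-S(F),Y)$.*

**Proof.** Combine Proposition 1.2 and Theorem 3.1. ∎

**Example (3.3)** The bound on $\kappa$ cannot be weakened to $\kappa\le\nu/(\nu+1)$. Consider Perazzo's cubic
$$F=x_1u^2+x_2v^2+t(u+v)^2$$
as a family with parameter $t$ on $\mathbf C^5$, the fifth variable being absent.

Here $\nu=2$, and (ID) holds because $|F_t|\le2(|F_{x_1}|+|F_{x_2}|)$. From $2F=uF_u+vF_v$, $u^2=F_{x_1}$ and $v^2=F_{x_2}$ we get $|F|^{2/3}\le|dF|$. The absent variable gives $b(f_t)=0$ for all $t$. Yet $dF=u^2(dt+dx_1)$ on the $u$-axis, so $A_F$ fails at $0$.

Replacing $t$ by $t^2$ gives a family with the same members for which $A_F$ holds at $0$. So a criterion in terms of the members needs some hypothesis on the singularities off $Y$.

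## 4. Condition $A_F$ and the Milnor fibration

Hypothesis (H) is empty for isolated singularities. It holds for the equation of the image of an unfolding of a finitely determined germ $(\mathbf C^2,0)\to(\mathbf C^3,0)$, whose double curve need not be a complete intersection.

It also holds in the situation of [G, Theorem 4.5] whenever either condition of that theorem is satisfied. Either condition gives $S(f_0)=V(I_0)$. At the nonzero points of this set, $J(F)=I$ defines a manifold submersive over $Y$, so $F$ has type A. The proof of that theorem also notes that $J(F)$ defines a smooth space off $Y$.

**Theorem (4.1)** *Suppose $F\in\mathbf m_Y^2$ satisfies (H). The following are equivalent near $0$.*

*1) The numbers $b(f_y)$ and $r(f_y)$ are independent of $y$.*

*2) $J(F)$ defines a smooth space off $Y$, and $b(f_y)$ is independent of $y$.*

*3) $J(F)$ defines a smooth space off $Y$, and (ID) holds at $0$.*

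*4) $J(F)$ defines a smooth space off $Y$, and $A_F$ holds for $(X-S(F),Y)$ at $0$.*

*5) $\{X-S(F),\ S(F)-Y,\ Y\}$ is an $A_F$ stratification.*

*If they hold, every component of $S(F)$ contains $Y$, and there is a map of Milnor fibrations inducing $H_*(M_y;\mathbf Z)\cong H_*(M_0;\mathbf Z)$.*

In 5), the manifold $S(F)-Y$ may have components of different dimensions.

**Proof.** By Proposition 1.2, each of 1) and 2) implies (ID). So 2) implies 3), and by Proposition 2.4 so does 1). Clearly 4) implies 3).

Assume 3). By (ID), all critical points of $f_y$ lie in $S(F)\subset V(F)$, so $\sigma(y)=0$. Proposition 2.4 and Lemma 1.1 give the statement on Milnor fibrations, together with 1) and 2).

By Lemma 2.3, $F$ has type A along $S(F)-Y$. So $A_F$ holds along this stratum, and Theorem 3.1 applies with $\nu=2$ and $\kappa=1/2$. This gives $A_F$ for $(X-S(F),Y)$, and hence 4). The conormal space of $S(F)-Y$ lies in the closed set $E$, so its limits over $Y$ lie in $C(Y)$. This is $A_F$ for $(S(F)-Y,Y)$.

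To finish 5) we check the frontier condition. Let $Z\not\subset Y$ be a component of $S(F)$. Then $Z-Y$ is open and closed in $S(F)-Y$ and submersive over $Y$. Its fibers have positive dimension, since $\Sigma_y$ is connected. So the fiber $Z_0$ meets $\partial B$ transversely, and $Z_y$ meets $\partial B$ for all small $y$. The connectedness of $\Sigma_y$ now forces $0\in Z_y$. Thus $Y\subset Z$, and 5) holds.

Finally assume 5). Then (ID) holds at $0$. Let $p=(y,x)\in S(F)-Y$. Since $\Sigma_y$ is connected and contains $0$, the point $x$ is not isolated in it. By Proposition 2.4 and Lemma 2.3, $p$ is a limit of points of type A.

Choose coordinates $(s,w)$ at $p$ with $S(F)=\{w=0\}$. Condition $A_F$ along $S(F)-Y$ gives $|d_sF|\le C|d_wF|$. So $w=0$ is the only nearby critical point of $F(s,\cdot)$, and its Milnor number is independent of $s$. This number is $1$ at points of type A. By the Morse lemma with parameters, $J(F)$ defines a smooth space at $p$. This proves 3). ∎

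**Corollary (4.2)** *Suppose the conditions of Theorem 4.1 hold. For instance, suppose $F$ is as in [G, Theorem 4.5] and $A_F$ holds along $Y$. Then the integral homology of $M_y$ is independent of $y$. If $\dim S(f_0)\le n-2$, so is the fiber homotopy type of the Milnor fibration.*

**Proof.** The first statement is part of the theorem. A Milnor fiber is $(n-s-1)$-connected when the singular locus has dimension $s$ [KM]. So under the dimension hypothesis $M_y\to M_0$ is a homology isomorphism of simply connected spaces, hence a homotopy equivalence. By Dold's theorem, the map of fibrations is a fiber homotopy equivalence. ∎

This extends parts 1) and 2) of [G, Corollary 4.8] to all dimensions, without the strong $A_F$ condition.

When the singular loci are curves, the transversal type can be arbitrary. The reader may compare the following result with equisingularity at the critical set in [Bo].

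**Theorem (4.3)** *Suppose $F$ is admissible and $\dim S(f_0)=1$. Suppose $S(F)-Y$ is a manifold, and $A_F$ holds for $(X-S(F),S(F)-Y)$. Then $A_F$ holds for $(X-S(F),Y)$ at $0$ if and only if $b(f_y)$ is independent of $y$.*

**Proof.** Each condition implies (ID) at $0$. We assume (ID) and prove both.

Over $S(F)-Y$, the divisor $E$ lies in the conormal space of $S(F)$, and equals it by dimension. So (ID) makes $S(F)-Y$ submersive over $Y$. By Corollary 2.2, $\Sigma_y$ is an acyclic curve, smooth off $0$. Each component of $\Sigma_y-0$ is therefore a closed disc minus an interior point.

The cohomology of $\phi_y$ is locally constant on $\Sigma_y-0$, because the transversal Milnor number is locally constant, as in the last paragraph of the preceding proof of Theorem 4.1. A local system on $S^1\times(0,1]$ has no compactly supported cohomology. By Lemma 1.1, $b(f_y)$ is constant.

Suppose $A_F$ fails at $0$. As in Theorem 3.1, the only possible component of $E$ lying over $Y$ is $C(Y)$. So there are a component $Z\ne Y$ of $S(F)$, a point $(0,\xi)\in C(Z)$, and a vector $e\in Y$ with $\xi(e)\neq0$.

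Put $X'=\mathbf Ce\times\mathbf C^{n+1}$, with coordinate $t$ on $\mathbf Ce$. Each component of the conormal cone of $Z$ over $X'$ has dimension at least $n+2=\dim X'$. By (ID), restriction of covectors maps it finitely to $T^*X'$, and the image is isotropic. A component through $(0,\xi)$ thus maps onto the conormal cone of an irreducible germ $Z'\subset Z\cap X'$. Since $\xi(e)\neq0$, $Z'$ is not the line $\mathbf Ce$. By (ID), it is not the origin. Off $Y$, the manifold $Z$ is transverse to $X'$, so $Z'$ is a surface component of $Z\cap X'$.

The normalization $\tilde Z$ of $Z'$ is Cohen–Macaulay, and its fiber $t=0$ is generically reduced, hence reduced. Its nearby fiber is a disjoint union of discs, each with one point over $\mathbf Ce$. By [BG], a smoothing of a reduced curve germ is connected, its first Betti number is the Milnor number of the germ, and this number vanishes only for smooth germs. Therefore $\tilde Z$ is smooth over the $t$-line, and the preimage of $\mathbf Ce$ is a section.

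Choose coordinates $(t,u)$ on $\tilde Z$ in which this section is $u=0$. The images of $\partial/\partial t$ are tangent to $Z'$ and tend to $e$ at the origin. Hence $\xi(e)=0$, a contradiction. ∎

**Example (4.4)** The multiplicity of the pair does not control $A_F$ once $I$ is not a complete intersection. Let $z$ range over the traceless $3\times3$ matrices, let $E_{11}=\operatorname{diag}(1,0,0)$, and put
$$F(t,z)=\det(z+tE_{11}).$$
Then $I=J(F)$ is the prime ideal of $2\times2$ minors, and $V(I)$ contains $Y$. Off the origin, $V(I)$ is smooth and the trace $t$ is a submersion on it, so $F$ has type A there. Thus all the hypotheses of [G, Theorem 4.5] hold except that of complete intersection.

For $t\neq0$ we have $J(f_t)=I_t$ at the origin. For $t=0$, write the adjugate of $z$ as $A=\lambda\,\mathrm{Id}+A_0$, with $A_0$ traceless. Then $J(f_0)$ is generated by the entries of $A_0$, and $I_0=J(f_0)+(\lambda)$. Since $\operatorname{adj}A=(\det z)\,z$ is traceless,
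$$3\lambda^2+\operatorname{tr}\operatorname{adj}A_0=0.$$
So $J(f_0)$ is a reduction of $I_0$. In particular (H) holds, and $e(J(f_t),I_t)=0$ for every $t$.

However, $dF$ is a nonzero multiple of $dt$ at the nonzero scalar matrices, so $A_F$ fails. The top Betti number detects this. For $t\ne0$ we have $M_t\simeq S^3$ and $b(f_t)=0$. The scalar matrix of trace $t$ is a critical point off $V(f_t)$, so $b(f_0)\ge1$ by Lemma 1.1.
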